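\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sU}{\mathsf U}
\newcommand{\bB}{\mathbb B}
\newcommand{\bL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\Kt}{K[\mathbf t]}

\begin{document}

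\title[Representation dimension of monomial algebras]{On the representation dimension of monomial algebras and of algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{representation dimension, monomial algebra, global dimension, Loewy length, derived equivalence}
\subjclass[2020]{16G10, 16E10, 16G20}

\begin{abstract}
We prove that every monomial algebra has representation dimension at most four, and that this bound is attained. In contrast, we construct algebras of global dimension at most three and arbitrarily large representation dimension, each derived equivalent to an algebra of representation dimension at most five. Hence the representation dimension is not bounded by any function of the dimension of the derived category. We also construct, for every $\ell\ge 3$, an algebra of Loewy length $\ell$ and representation dimension at least $2\ell-1$.
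\end{abstract}

\maketitle

\section*{Introduction}

Auslander introduced the representation dimension as a homological measure of the complexity of a module category. It is at most two exactly for the algebras of finite representation type \cite{Au}, and it is always finite \cite{Iy}. Igusa and Todorov showed that representation dimension at most three implies finite finitistic dimension \cite{IT}, and so upper bounds became a tool for the homological conjectures. However, the representation dimension takes arbitrarily large values \cite{Ro1}, and a counterexample to the finitistic dimension conjecture has now been announced \cite{OAI}. It remains to understand which classes of algebras have bounded representation dimension, and which invariants control it.

The bound three holds for torsionless-finite and for piecewise hereditary algebras, see \cite{Ri}, for special biserial algebras \cite{EHIS} and, by a recent preprint, for all tame algebras \cite{CCWX}. Schroll proved it for monomial and for self-injective special multiserial algebras, most of which are wild \cite{Sch}. Her paper is our starting point. It recalls the two classical families of mostly wild algebras whose finitistic dimension is finite: monomial algebras \cite{GKK} and algebras with radical cube zero \cite{GZ}. As far as we know, no uniform bound for the representation dimension has been given for either family.

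There is a natural guess. Suppose that the $n$-th syzygies over an algebra have only finitely many indecomposable summands up to isomorphism. For $n=0$ and $n=1$ the representation dimension is then at most $n+2$ \cite{Au,Ri}. Monomial algebras have this property for $n=2$ \cite{ZH}, and algebras of global dimension $n$ have it trivially. The property provides resolutions of length $n$ by summands of a fixed module $M$. But the representation dimension requires more: $M$ must contain the injective modules, and the resolutions must stay exact under $\Hom(M,-)$.

In this paper we show that the guess is correct for all monomial algebras, and that for $n=3$ there is no bound at all. For a monomial algebra we write down a module consisting of two halves, one made of modules with simple top and one made of modules with simple socle. The halves meet in the uniserial modules given by paths. We treat each half by reducing to a poset of subtrees, and then glue by a Mayer--Vietoris argument.

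Our lower bounds use families of modules, following Krause--Kussin \cite{KK} and Oppermann \cite{Op}. The new point is to detect the extensions in a family over $\End_A(A\oplus DA)$, where they can survive although they vanish over $A$.

Our results are the following.

\begin{theorem}\label{thm:monomial}
If $A$ is a monomial algebra, then $\repdim(A)\le 4$.
\end{theorem}

The bound three of \cite{Sch} does not extend to all monomial algebras. One obstruction is the theorem of Pappus.

\begin{theorem}\label{thm:pappus}
There is a quadratic monomial algebra with three simple modules whose representation dimension is $4$.
\end{theorem}

If $\Hom_A(DA,A)=0$, then $\repdim(A)\le 2\gldim(A)+1$. Also, derived equivalent self-injective algebras have the same representation dimension \cite{Xi2}. In general there is no estimate of either kind.

\begin{theorem}\label{thm:gldim}
For every $d\ge1$ there are derived equivalent algebras $A$ and $A'$ such that
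$$\gldim(A)\le 3,\qquad \repdim(A)\ge d+2,\qquad \repdim(A')\le 5.$$
\end{theorem}

The lower bounds in \cite{Ro1,KK,Op} come from dimensions of triangulated categories. Theorem~\ref{thm:gldim} shows that these can miss the representation dimension by any amount.

\begin{cor}\label{cor:rouquier}
The representation dimension is not bounded above by any function of the dimension of the bounded derived category \cite{Ro2}, nor by any function of Rouquier's weak representation dimension \cite{Ro1}.
\end{cor}

For an algebra of Loewy length $\ell$, Auslander proved the bound $\ell$ in the self-injective case and the bound $\ell+1$ when $\ell=2$ \cite{Au}. This suggests the bound $\ell+1$ in general; for questions of this kind see \cite{Xi1,Xi2}. It fails already for radical cube zero.

\begin{theorem}\label{thm:loewy}
For every $\ell\ge3$ there is an algebra $A$ of Loewy length $\ell$ with $\repdim(A)\ge 2\ell-1$.
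\end{theorem}

\section{Background}

Throughout, $K$ is an algebraically closed field, although the proof of Theorem~\ref{thm:monomial} works over any field. Unless stated otherwise, algebras are finite dimensional and modules are finite dimensional right modules. We put $D=\Hom_K(-,K)$. Paths in a quiver are composed from left to right, and $e_v$ is the trivial path at $v$. An algebra $KQ/I$ is \emph{monomial} if $I$ is an admissible ideal generated by paths.

For an $A$-module $M$ we write
$$g(M)=\gldim\End_A(M).$$
This number depends only on $\add M$, and $g(DM)=g(M)$. The \emph{representation dimension} $\repdim(A)$ is the minimum of $g(M)$ over all $M$ with $A\oplus DA\in\add M$. We regard $\Hom_A(M,X)$ as a right $\End_A(M)$-module. It is projective if $X\in\add M$.

For algebras $B,C$ and a $B$-$C$-bimodule $Z$ we have the standard inequality
\begin{equation}\label{eq:triangular}
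\gldim\begin{pmatrix}B&Z\\0&C\end{pmatrix}\le\gldim(B)+\gldim(C)+1 .
\end{equation}
Applied to $\End_A(A\oplus DA)$, it gives
\begin{equation}\label{eq:nohom}
\repdim(A)\le 2\gldim(A)+1\qquad\text{if }\Hom_A(DA,A)=0 .
\end{equation}

\begin{prop}\cite{Ha,La}\label{prop:happel}
If $B$ and $C$ have finite global dimension, then the algebras $\left(\begin{smallmatrix}B&Z\\0&C\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}C&DZ\\0&B\end{smallmatrix}\right)$ are derived equivalent.
\end{prop}

Indeed, they have finite global dimension and isomorphic repetitive algebras.

Now let $d\ge1$ and $\Kt=K[t_1,\dots,t_d]$. For $\lambda\in K^d$ let $\mathfrak m_\lambda$ be the ideal generated by the $t_j-\lambda_j$. Let $\mathfrak m_{\lambda,i}$ be obtained from it by replacing the $i$-th generator by its square. Multiplication by $t_i-\lambda_i$ gives an exact sequence
$$\xi^\lambda_i:\qquad 0\to \Kt/\mathfrak m_\lambda\to \Kt/\mathfrak m_{\lambda,i}\to \Kt/\mathfrak m_\lambda\to0 .$$
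We call a functor $\Psi$ from finite dimensional $\Kt$-modules to a module category \emph{non-degenerate} if it is exact and the Yoneda product of $\Psi\xi_1^\lambda,\dots,\Psi\xi_d^\lambda$ is non-zero for every $\lambda$. The order of the factors only affects the sign.

Let $\bS_n$ be the space of forms of degree $n$ in $x_0,\dots,x_d$, which is zero for $n<0$. Forms act on any $\Kt$-module $W$ through $x_0\mapsto1$ and $x_i\mapsto t_i$. The \emph{Beilinson algebra} is the matrix algebra $B_d=(\bS_{j-i})_{0\le i,j\le d}$. The row vectors in $W^{d+1}$ form a $B_d$-module, which we denote by $W^\sharp$.

\begin{prop}\cite{Be,KK}\label{prop:beilinson}
The functor $W\mapsto W^\sharp$ is non-degenerate.
\end{prop}

Indeed, the sheaf $\bigoplus_{i=0}^d\mathcal O(-i)$ induces an equivalence between the bounded derived categories of $\mathbb P^d$ and of $B_d$. It sends $W$, viewed as a sheaf supported in the chart $x_0\ne0$, to $W^\sharp$. By the Koszul resolution, the product of the $\xi^\lambda_i$ is non-zero.

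\section{Some results on monomial algebras}

In this section and the next, $A=KQ/I$ is monomial. Let $\cP$ be the set of paths not in $I$, and let $\cP_v$ consist of those starting at $v$. We write $p\le q$ if $p$ is a prefix of $q$, that is, if $q=pr$ for some path $r$.

A \emph{tree at $v$} is a subset $T\subseteq\cP_v$ closed under prefixes. It is a \emph{chain} if it is totally ordered. The empty set counts as a tree and as a chain at each vertex. Let $L(T)$ be the quotient of $e_vA$ by the span of $\cP_v\setminus T$. It has basis $T$. For $q\in\cP$ we have the uniserial module $U_q=L(\{p\mid p\le q\})$.

Let $u$ be any path in $Q$ from $v$ to $w$, let $T$ be a tree at $v$ and let $S$ be a tree at $w$. Then
$$u^{-1}T=\{q\in\cP_w\mid uq\in T\},\qquad u*S=\cP_v\setminus\{uq\mid q\in\cP_w\setminus S\}$$
are trees at $w$ and at $v$, respectively. The definitions give
\begin{equation}\label{eq:galois}
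T\subseteq u*S\iff u^{-1}T\subseteq S,\qquad\qquad T\subseteq u*\emptyset\iff u\notin T,
\end{equation}
and hence $(uu')*S'=u*(u'*S')$ whenever this is defined.

\begin{definition}
A tree is \emph{pruned} if it has the form $u*C$ for a path $u$ and a chain $C$. We denote by $\Pi_v$ the set of pruned trees at $v$, ordered by inclusion.
\end{definition}

Thus a pruned tree is obtained from $\cP_v$ by cutting one branch back to a chain. All chains are pruned. So is $\cP_v$: take $u$ maximal in $\cP_v$, and let $C$ consist of a trivial path. If $S$ is pruned, then so is $u*S$.

Dually, a \emph{cotree at $w$} is a set $T'$ of paths in $\cP$ ending at $w$ which is closed under suffixes. This is the same as a tree for $A^{op}$. The dual of the corresponding $A^{op}$-module is the submodule $N(T')$ of $D(Ae_w)$ spanned by the dual basis vectors $q^*$ with $q\in T'$. Here $q^*r=s^*$ if $q=rs$, and $q^*r=0$ if $r\not\le q$. In particular, we may identify $q^*A$ with $U_q$. We set
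$$\sL=\bigoplus_{T\text{ pruned tree}}L(T),\qquad \sN=\bigoplus_{T'\text{ pruned cotree}}N(T'),\qquad \sU=\bigoplus_{q\in\cP}U_q .$$
Then $A\oplus\sU\in\add\sL$ and $DA\oplus\sU\in\add\sN$. We will show that $g(\sL\oplus\sN)\le4$.

The next lemma is a special case of the description of maps between tree modules in \cite{CB}.

\begin{lemma}\label{lem:hom}
Let $T$ be a tree at $v$, let $S$ be a tree at $w$, and let $T'$ be a cotree.
\begin{enumerate}
\item A basis of $\Hom_A(L(S),L(T))$ is given by left multiplication by those paths $u$ from $v$ to $w$ which satisfy $u\in T$ and $T\subseteq u*S$.
\item A basis of $\Hom_A(L(T),N(T'))$ is given by the composites $L(T)\twoheadrightarrow U_q\hookrightarrow N(T')$ with $q\in T\cap T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $L(S)\to L(T)$ is an element $\sum c_uu$ of $L(T)e_w$ annihilated by every $r\in\cP_w\setminus S$. For fixed $r$ the paths $ur$ are distinct. So the condition is that $u^{-1}T\subseteq S$ whenever $c_u\ne0$, and (1) follows from \eqref{eq:galois}.

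Similarly, an element $\sum c_qq^*$ of $N(T')e_v$ is annihilated by $r$ if and only if $c_q=0$ for all $q\ge r$. Letting $r$ run through $\cP_v\setminus T$ gives (2).
\end{proof}

In particular, the modules $L(T)$ with $T\neq\emptyset$ are pairwise non-isomorphic, and their endomorphism rings are local with residue field $K$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item There is an exact sequence $0\to U'_1\to U'_0\to\sN\to0$, with $U'_0,U'_1\in\add\sU$, which stays exact under $\Hom_A(\sL,-)$.
\item There is a submodule $U_0\subseteq\sL$ in $\add\sU$ which contains the image of every map $\sN\to\sL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a non-trivial path $q$, let $q^-$ be obtained by deleting its first arrow. Given a cotree $T'$, consider
$$0\to\bigoplus_{q\in T'\text{ non-trivial}}U_{q^-}\to\bigoplus_{q\in T'}U_q\to N(T')\to0 .$$
The second map is the sum of the inclusions. On the summand indexed by $q$, the first map is the difference of the inclusions of $U_{q^-}$ into $U_q$ and into $U_{q^-}$.

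Fix $s\in T'$. The copies of $s^*$ span the augmented chain complex of a graph. Its vertices are the paths in $T'$ with suffix $s$, and each vertex $q\ne s$ is joined to $q^-$. This graph is contractible, so the sequence is exact. By Lemma~\ref{lem:hom}(2), every map $\sL\to N(T')$ lifts to the middle term. Now take the sum over all pruned cotrees.

(2) For a tree $T$, consider the span of those $u\in T$ for which $u^{-1}T$ is a chain. It is the direct sum of the submodules $uA\cong L(u^{-1}T)$ of $L(T)$, taken over the minimal such $u$. Hence it lies in $\add\sU$. By Lemma~\ref{lem:hom}(1) it contains the image of every map $\sU\to L(T)$. By (1), it therefore contains the image of every map $\sN\to L(T)$.
\end{proof}

\begin{lemma}\label{lem:U}
We have $g(\sU)\le2$.
\end{lemma}

\begin{proof}
Let $\Delta_q=\Hom_A(\sU,U_q)/\Hom_A(\sU,\rad U_q)$. It has projective dimension at most one, since $\rad U_q\in\add\sU$. By Lemma~\ref{lem:hom}(1), the canonical surjections $U_r\to U_q$ with $r\ge q$ form a basis of $\Delta_q$. So the map $\bigoplus_b\Delta_{qb}\to\Delta_q$, where $b$ runs through the arrows with $qb\in\cP$, is injective. Its cokernel is the simple $\End_A(\sU)$-module belonging to $U_q$.
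\end{proof}

A \emph{representation} of $\Pi_v$ is a covariant functor from $\Pi_v$ to finite dimensional vector spaces. For a convex subset $\Sigma\subseteq\Pi_v$, let $[\Sigma]$ be the representation which is $K$ on $\Sigma$, with identity maps, and zero elsewhere. The indecomposable projective representations are
$$R_T=[\{S\in\Pi_v\mid S\supseteq T\}],\qquad T\in\Pi_v .$$

\begin{lemma}\label{lem:poset}
Every representation of $\Pi_v$ has projective dimension at most $3$.
\end{lemma}

\begin{proof}
For a tree $T\ne\cP_v$ at $v$, let $\mu(T)$ be the longest common prefix of the paths in $\cP_v\setminus T$. The function $\mu$ is order preserving, and $T=\mu(T)*(\mu(T)^{-1}T)$. If $T=u*C$, then $u\le\mu(T)$ and $u^{-1}T\subseteq C$. It follows that $T$ is pruned if and only if $\mu(T)^{-1}T$ is a chain.

It suffices to treat the simple representation $[\{T\}]$ for $T\in\Pi_v$. It is projective for $T=\cP_v$, so let $T\ne\cP_v$ and put $p=\mu(T)$.

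Suppose that $p\notin T$. Then $T=p*\emptyset$, the tree $T\cup\{p\}$ is pruned, and every tree properly containing $T$ contains $p$. So $[\{T\}]=R_T/R_{T\cup\{p\}}$ has projective dimension at most one.

Suppose now that $p\in T$. Let $b_1,\dots,b_m$ be the arrows $b$ such that $pb$ is a prefix of some path in $\cP_v\setminus T$, and put
$$T_i=(pb_i)*\big((pb_i)^{-1}T\big),\qquad \Sigma_T=\{S\in\Pi_v\mid T\subseteq S\ne\cP_v,\ \mu(S)=p\}.$$
The tree $T_i$ is pruned. Its complement consists of the paths in $\cP_v\setminus T$ with prefix $pb_i$. Hence a pruned tree $S$ with $T\subseteq S\ne\cP_v$ contains $T_i$ if and only if $pb_i\le\mu(S)$. So $S$ contains none of the $T_i$ if $S\in\Sigma_T$, and exactly one otherwise. This gives an exact sequence
$$0\to R_{\cP_v}^{\,m-1}\to\bigoplus_{i=1}^mR_{T_i}\to R_T\to[\Sigma_T]\to0,$$
and $[\Sigma_T]$ has projective dimension at most two.

Let $S\in\Sigma_T\setminus\{T\}$. Since $p^{-1}S$ is a chain, the set $S\setminus T$ is totally ordered. So there is exactly one tree $T^+$ with $T\subset T^+\subseteq S$ and $|T^+|=|T|+1$. We have $\mu(T^+)=p$, and $p^{-1}T^+$ is a chain, so $T^+\in\Sigma_T$. We obtain an exact sequence
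$$0\to\bigoplus_{T^+}[\Sigma_{T^+}]\to[\Sigma_T]\to[\{T\}]\to0,$$
where $T^+$ runs through the members of $\Sigma_T$ with $|T|+1$ elements. The previous paragraph applies to each $T^+$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:monomial}}

We first pass from the posets $\Pi_v$ to the endomorphism algebra of $\sL$. Since pruned trees are closed under the operations $u*-$, this costs only one dimension.

\begin{prop}\label{prop:L}
We have $g(\sL)\le4$ and $g(\sN)\le4$.
\end{prop}

\begin{proof}
The second inequality is the first one for $A^{op}$.

Define a $K$-linear functor $L$ from projective representations of $\Pi_v$ to $\add\sL$ as follows. It sends $R_T$ to $L(T)$. For $T\subseteq\tilde T$, it sends the inclusion $R_{\tilde T}\subseteq R_T$ to the canonical surjection $L(\tilde T)\to L(T)$. For $S\in\Pi_w$, Lemma~\ref{lem:hom}(1) and \eqref{eq:galois} give
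\begin{equation}\label{eq:homformula}
\Hom_A(L(S),L(R))=\bigoplus_{u}R(u*S)/R(u*\emptyset),
\end{equation}
naturally in the projective representation $R$. Here $u$ runs through all paths in $Q$ from $v$ to $w$; those in $I$ contribute zero.

Let $a:v\to v'$ be an arrow. For a representation $V$ of $\Pi_v$, define a representation $V^a$ of $\Pi_{v'}$ by $V^a(S)=V(a*S)$. This is exact in $V$. The space $\Hom(R_S,(R_T)^a)=R_T(a*S)$ equals $K$ if $T\subseteq a*S$, and is zero otherwise. In the first case we associate to its element $1$ the map $L(S)\to L(T)$ given by left multiplication by $a$.

Extending linearly, we associate a map $L(\varphi):L(R')\to L(R)$ to each $\varphi:R'\to R^a$, where $R'$ and $R$ are projective. This is natural in $R'$ and $R$, because left multiplication by $a$ commutes with the canonical surjections. In terms of \eqref{eq:homformula}, the map $L(\varphi)$ sends the summand indexed by $u$ to the summand indexed by $au$. There it is induced by
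$$\varphi:R'(u*S)\to R(a*(u*S))=R((au)*S).$$

Now fix a non-empty $T\in\Pi_v$ and let $V=[\{T\}]$. By Lemma~\ref{lem:poset} there are projective resolutions $R_\bullet\to V$ and $R_{a,\bullet}\to V^a$ of length at most three, where $a$ runs through the arrows starting at $v$. Since $(R_\bullet)^a$ is a resolution of $V^a$, the identity of $V^a$ lifts to a quasi-isomorphism $\varphi_a:R_{a,\bullet}\to(R_\bullet)^a$. Let $X_\bullet$ be the mapping cone of
$$(L(\varphi_a))_a:\ \bigoplus_aL(R_{a,\bullet})\to L(R_\bullet).$$
It is a complex in $\add\sL$ concentrated in degrees $0,\dots,4$.

We compute the homology of $\Hom_A(L(S),X_\bullet)$ for $S\in\Pi_w$. The map $\varphi_a$ is a quasi-isomorphism at both $u*S$ and $u*\emptyset$. So it induces a quasi-isomorphism from the $u$-summand of $\Hom_A(L(S),L(R_{a,\bullet}))$ to the $au$-summand of $\Hom_A(L(S),L(R_\bullet))$. Every non-trivial path starting at $v$ is uniquely of the form $au$. Therefore only the trivial path contributes to the homology of the cone.

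Thus $\Hom_A(L(S),X_\bullet)$ is acyclic if $w\ne v$, and has the homology of $R_\bullet(S)/R_\bullet(\emptyset)$ if $w=v$. As $V(\emptyset)=0$, the latter homology is $V(S)$, placed in degree zero. Hence $\Hom_A(\sL,X_\bullet)$ is a projective resolution of the simple $\End_A(\sL)$-module belonging to $L(T)$. Every simple module arises in this way.
\end{proof}

The second ingredient holds over any algebra $A$. It is modelled on the Mayer--Vietoris sequence of an amalgamated product of rings, compare \cite{Di}.

\begin{prop}\label{prop:glue}
Let $X,Y,U$ be $A$-modules with $U\in\add X\cap\add Y$. Suppose that there are bounded complexes
$$\cdots\to U_1\to U_0\to X\to0,\qquad \cdots\to U'_1\to U'_0\to Y\to0$$
with all $U_i,U_i'\in\add U$, such that the first is exact under $\Hom_A(Y,-)$ and the second is exact under $\Hom_A(X,-)$. Then
$$g(X\oplus Y)\le\max\{g(X),\,g(Y),\,g(U)+1\}.$$
\end{prop}

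\begin{proof}
Let $M$ be a basic module with $\add M=\add(X\oplus Y)$, and let $\Gamma=\End_A(M)$. Fix a decomposition of $M$ into indecomposables. For $Z\in\{X,Y,U\}$, let $e_Z\in\Gamma$ be the projection onto the summands lying in $\add Z$. For a $\Gamma$-module $F$, let $\bB_Z(F)$ be the bar complex with terms
$$\bB_Z(F)_n=Fe_Z\otimes_K(e_Z\Gamma e_Z)^{\otimes n}\otimes_Ke_Z\Gamma,\qquad n\ge0 .$$
It is obtained by applying $-\otimes_{e_Z\Gamma e_Z}e_Z\Gamma$ to the bar resolution of $Fe_Z$. It therefore has the following properties.
\begin{enumerate}[(a)]
\item It is an exact functor of $Fe_Z$.
\item It is homotopy equivalent to a complex of projective $\Gamma$-modules concentrated in degrees $0,\dots,g(Z)$.
\item The augmentation $\bB_Z(F)\to F$ is a quasi-isomorphism if $F\in\add e_Z\Gamma$.
\end{enumerate}
The complex $\bB_U(F)$ is a subcomplex of both $\bB_X(F)$ and $\bB_Y(F)$. Let $C(F)$ be the total complex of
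$$\bB_U(F)\to\bB_X(F)\oplus\bB_Y(F)\to F,$$
where the first map is $z\mapsto(z,-z)$ and the second is the sum of the augmentations. We claim that $C(F)$ is acyclic.

First let $F=\Hom_A(M,X)$. By (c), the map $\bB_X(F)\to F$ is a quasi-isomorphism. It remains to see that $\bB_U(F)\to\bB_Y(F)$ is one. By hypothesis, $\Hom_A(M,U_\bullet)\to F$ becomes a quasi-isomorphism after multiplying by $e_Y$, and hence also after multiplying by $e_U$. So by (a) we may replace $F$ by the bounded complex $\Hom_A(M,U_\bullet)$. Its terms lie in $\add e_U\Gamma\subseteq\add e_Y\Gamma$, and for them the assertion follows from (c).

The case $F=\Hom_A(M,Y)$ is symmetric, so the claim holds for all projective modules. The functor $C$ is exact, which gives $H_nC(F)\cong H_{n-j}C(\Omega^jF)$ for every $F$ and all $j\ge0$. All the complexes $C(F)$ vanish below one fixed degree, so the claim follows.

Thus every $\Gamma$-module $F$ is quasi-isomorphic to the cone of $\bB_U(F)\to\bB_X(F)\oplus\bB_Y(F)$. Now (b) gives the stated bound on its projective dimension.
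\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
We have $A\oplus DA\in\add(\sL\oplus\sN)$. By Lemma~\ref{lem:approx}, Proposition~\ref{prop:glue} applies to $X=\sL$, $Y=\sN$ and $U=\sU$. Together with Proposition~\ref{prop:L} and Lemma~\ref{lem:U}, it gives $g(\sL\oplus\sN)\le\max\{4,4,3\}=4$.
\end{proof}

\section{Proofs of the lower bounds}

For $M_0=A$, the following is a form of the criterion of Oppermann \cite{Op}. Theorems~\ref{thm:gldim} and~\ref{thm:loewy} depend on allowing $M_0$ to have injective summands.

\begin{prop}\label{prop:lower}
Let $M_0\in\add(A\oplus DA)$, and let $\Lambda\to\End_A(M_0)$ be an algebra homomorphism. Let $\bL$ be a $\Kt\otimes_KA$-module which is free of finite rank over $\Kt=K[t_1,\dots,t_d]$, and put $\Phi=-\otimes_{\Kt}\bL$. If the functor $\Hom_A(M_0,\Phi(-))$ to $\Lambda$-modules is non-degenerate, then $\repdim(A)\ge d+2$.
\end{prop}

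\begin{proof}
Let $A\oplus DA\in\add M$ and $\Gamma=\End_A(M)$. We may assume that $M_0$ is a direct summand of $M$.

A free presentation of $M$ yields a matrix $\delta$ over $\Kt$ such that $\Hom_A(M,\Phi W)$ is the kernel of $W\otimes\delta$, naturally in the $\Kt$-module $W$. Choose $\lambda\in K^d$ at which $\delta$ has its generic rank. Over the local ring at $\lambda$, the matrix $\delta$ is equivalent to $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Hence all the sequences $\Hom_A(M,\Phi\xi_i^\lambda)$ are exact.

These sequences are self-extensions of the $\Gamma$-module $F=\Hom_A(M,X)$, where $X=\Phi(\Kt/\mathfrak m_\lambda)$. Multiplying by the idempotent of $M_0$ and restricting to $\Lambda$ is an exact functor. By hypothesis it takes their Yoneda product to a non-zero class. So $\Ext^d_\Gamma(F,F)\ne0$.

Finally, an injective copresentation $0\to X\to I^0\to I^1$ exhibits $F$ as the kernel of a map between projective $\Gamma$-modules. The cokernel of that map has projective dimension at least $d+2$.
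\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pappus}]
Let $i,j$ range over $\{0,1,2\}$, with $i\neq j$ when both occur. Let $Q$ have vertices $1,2,3$, nine arrows $y_1,y_2,y_3,p_{ij}$ from $1$ to $2$, and nine arrows $a_i$, $b_j$, $c_{ij}=c_{ji}$ from $2$ to $3$. Let $A$ be defined by the $27$ relations
$$y_3a_i,\qquad y_1b_j,\qquad y_2c_{ij},\qquad p_{ij}a_i,\qquad p_{ij}b_j,\qquad p_{ij}c_{ij}.$$
These are the incidences between the nine points and the nine lines of the Pappus configuration.

Take $d=2$ and put $t_0=1$. Let $\bL$ be the representation $\Kt\to\Kt^3\to\Kt$ in which $y_1,y_2,y_3$ are the standard row vectors and
$$p_{ij}=(1,\ t_i,\ t_it_j),\qquad a_i=\begin{pmatrix}-t_i\\1\\0\end{pmatrix},\qquad b_j=\begin{pmatrix}0\\-t_j\\1\end{pmatrix},\qquad c_{ij}=\begin{pmatrix}-t_it_j\\0\\1\end{pmatrix}.$$
The relations hold. By Theorem~\ref{thm:monomial} and Proposition~\ref{prop:lower} with $M_0=A$, it suffices to show that $\Phi$ is non-degenerate.

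Suppose that the product of $\Phi\xi_1^\lambda$ and $\Phi\xi_2^\lambda$ vanishes. By the long exact sequence for $\Ext$, these two extensions then occur as the consecutive subquotients of a module with a three-step filtration. In suitable bases, an arrow with matrix $z(\mathbf t)$ on $\bL$ acts on this module by
$$\begin{pmatrix}z(\lambda)&\partial_1z(\lambda)&*\\0&z(\lambda)&\partial_2z(\lambda)\\0&0&z(\lambda)\end{pmatrix}.$$
Let $\mathbb T$ be the local algebra of $3\times3$ matrices generated by the matrix units $\epsilon_1=E_{12}$ and $\epsilon_2=E_{23}$. Write $\equiv$ for congruence modulo the central ideal $K\epsilon_1\epsilon_2$. We have obtained nine rows and nine columns over $\mathbb T$ which satisfy the relations. They are congruent to the ones displayed above, evaluated at $t_1=\lambda_1+\epsilon_1$ and $t_2=\lambda_2+\epsilon_2$.

After a change of basis of $\mathbb T^3$ congruent to the identity, $y_1,y_2,y_3$ are the standard rows. We now multiply the rows $p_{ij}$ on the left, and the columns on the right, by units congruent to $1$. In view of the first nine relations, we can arrange that $p_{ij}$ has first entry $1$ and that
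$$a_i=(-\alpha_i,1,0)^{t},\qquad b_j=(0,-\beta_j,1)^{t},\qquad c_{ij}=(-\gamma_{ij},0,1)^{t}.$$
The remaining relations give $\alpha_i\beta_j=\gamma_{ij}=\alpha_j\beta_i$. Here $\alpha_0\equiv\beta_0\equiv1$. For $i=1,2$ put $s_i=\alpha_0^{-1}\alpha_i=\beta_i\beta_0^{-1}$. Then
$$s_1s_2=\alpha_0^{-1}\alpha_1\beta_2\beta_0^{-1}=\alpha_0^{-1}\alpha_2\beta_1\beta_0^{-1}=s_2s_1 .$$
But $s_i\equiv\lambda_i+\epsilon_i$, so $s_1s_2-s_2s_1=\epsilon_1\epsilon_2\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gldim}]
Let $H$ be the path algebra of the quiver with vertices $0,\dots,d$ and with $d+1$ arrows from $i$ to $i+1$ for each $i<d$. Write the Beilinson algebra as $B=B_d=H/\mathfrak c$, and set
$$A=\begin{pmatrix}H&DH&B\\0&H&0\\0&0&K\end{pmatrix},\qquad A'=\begin{pmatrix}H&0&H\\0&K&DB\\0&0&H\end{pmatrix}.$$
The algebra $A$ is triangular with hereditary diagonal blocks $H$ and $H\times K$. So $\gldim(A)\le3$ by \eqref{eq:triangular}, and $A$ is derived equivalent to $A'$ by Proposition~\ref{prop:happel}. We write modules over both algebras as triples.

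We first bound $\repdim(A)$ from below. The $A$-module $P=(H,DH,B)$ is projective. Its quotient $E=(H,DH,0)$ is the dual of the second column of $A$, so it is injective. For any $A$-module $X=(X_1,X_2,X_3)$ we have
\begin{equation}\label{eq:PE}
\Hom_A(P,X)=X_1,\qquad\Hom_A(E,X)=\{x\in X_1\mid xB=0\text{ in }X_3\}.
\end{equation}
In particular $\Hom_A(E,P)=\mathfrak c$, and
$$\Lambda:=\End_A(P\oplus E)=\begin{pmatrix}H&\mathfrak c\\H&H\end{pmatrix}.$$

Let $f\in\Lambda$ be the idempotent of $E$. Then $\Lambda/\Lambda f\Lambda=B$, and $\Lambda f\Lambda\cong(\mathfrak c\otimes_Hf\Lambda)\oplus f\Lambda$ as a right $\Lambda$-module. Since $H$ is hereditary, $\mathfrak c$ is a projective right $H$-module. Hence $\Lambda f\Lambda\in\add f\Lambda$. It follows that $\Ext^n_\Lambda(B,Y)=0$ for all $n>0$ and all $B$-modules $Y$. Therefore the natural maps $\Ext_B^n(Y',Y)\to\Ext^n_\Lambda(Y',Y)$ are bijective for all $B$-modules $Y',Y$.

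For a $\Kt$-module $W$ put $\Phi W=(W^\sharp,0,W^\sharp)$, where the structure map $W^\sharp\otimes_HB\to W^\sharp$ is the action of $B$. This functor has the form required in Proposition~\ref{prop:lower}. By \eqref{eq:PE} we have $\Hom_A(E,\Phi W)=0$. So the $\Lambda$-module $\Hom_A(P\oplus E,\Phi W)$ is the $B$-module $W^\sharp$. By Proposition~\ref{prop:beilinson} and the preceding paragraph, this is a non-degenerate functor to $\Lambda$-modules. Thus $\repdim(A)\ge d+2$.

We turn to $A'$. It is the one-point extension of $\left(\begin{smallmatrix}H&H\\0&H\end{smallmatrix}\right)$, which has global dimension two, by the module $(0,DB)$, which has projective dimension at most one. So $\gldim(A')\le2$. By \eqref{eq:nohom} it remains to show that every map $h:DA'\to A'$ is zero. We have
\begin{align*}
DA'&=(DH,0,0)\oplus(0,K,0)\oplus(DH,B,DH),\\
A'&=(H,0,H)\oplus(0,K,DB)\oplus(0,0,H).
\end{align*}
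The hereditary algebra $H$ has no non-zero projective-injective module, so $\Hom_H(DH,H)=0$. Thus $h$ vanishes on the first component of $DA'$. The third component lies in the submodule generated by the first, so $h$ vanishes there too. The image of $h$ is therefore a submodule of $A'$ concentrated in the second component. Since $DB\ne0$, it is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rouquier}]
The dimension of the bounded derived category of $A$ is at most $\gldim(A)$ \cite{Ro2,KK}. Projective resolutions show that the weak representation dimension is at most $\gldim(A)+2$. Now apply Theorem~\ref{thm:gldim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loewy}]
The idea is to realise the vertices of a Beilinson algebra alternately by projective and by injective modules. Put $d=2\ell-3$ and
$$\mathcal E=\{0,2,\dots,2\ell-2\},\qquad\mathcal F=\{1,3,\dots,2\ell-5\},\qquad\Lambda=(\bS_{j-i})_{i,j\in\mathcal E\cup\mathcal F}.$$
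Let $e$ and $f=1-e$ be the idempotents of $\Lambda$ belonging to $\mathcal E$ and $\mathcal F$, and set
$$A=\begin{pmatrix}e\Lambda e&e(D\Lambda)f\\0&f\Lambda f\end{pmatrix},\qquad\text{where }e(D\Lambda)f=D(f\Lambda e).$$

Grade $A$ by placing $\bS_n$ in degree $n$ and $D\bS_n$ in degree $-n$. The radicals of the diagonal blocks lie in degrees $2,\dots,2\ell-2$. The off-diagonal block has square zero and lies in degrees $-(2\ell-3),\dots,-1$. A product of $\ell$ homogeneous radical elements of the diagonal blocks has degree at least $2\ell$. If exactly one factor is off-diagonal instead, the product is off-diagonal of degree at least $1$. In both cases it vanishes, so $(\rad A)^\ell=0$. As $e\Lambda e$ has Loewy length $\ell$, so does $A$.

Consider the $A$-module $M_0=(\Lambda e,(D\Lambda)f)$, whose structure map is given by the left action of $\Lambda$ on $D\Lambda$. Left multiplication gives a homomorphism $\Lambda\to\End_A(M_0)$. The summand $eM_0$ is the first row of $A$, and $fM_0$ is the dual of the second column. So $M_0\in\add(A\oplus DA)$.

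For a $\Kt$-module $W$, let $W^\flat$ be the $\Lambda$-module of row vectors $W^{\mathcal E\cup\mathcal F}$, and put $\Phi W=(W^\flat e,0)$. We claim that the natural map of $\Lambda$-modules
$$W^\flat\to\Hom_{e\Lambda e}(\Lambda e,W^\flat e)=\Hom_A(M_0,\Phi W)$$
is bijective. This is clear at the vertices in $\mathcal E$.

At a vertex $i\in\mathcal F$, an element of the target is a family of linear maps $h_j:\bS_{j-i}\to W$, for $i<j\in\mathcal E$, compatible with multiplication by forms of even degree. It is determined by $h_{i+1}$. Since $i+3\in\mathcal E$, we have
$$h_{i+1}(x_k)=h_{i+3}(x_kx_0^2)=t_k\,h_{i+1}(x_0)\qquad(1\le k\le d).$$
So the family is determined by $h_{i+1}(x_0)\in W$. The family coming from $w\in W$ has $h_{i+1}(x_0)=w$. This proves the claim.

Finally, $\mathcal E\cup\mathcal F=\{0,\dots,d-1\}\cup\{d+1\}$. Define an algebra homomorphism $B_d\to\Lambda$ by renaming the index $d$ as $d+1$ and multiplying the off-diagonal entries of the last column by $x_0$. Under it, $W^\flat$ restricts to $W^\sharp$. Propositions~\ref{prop:beilinson} and~\ref{prop:lower}, applied to $B_d\to\End_A(M_0)$, give $\repdim(A)\ge d+2=2\ell-1$.
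\end{proof}

\begin{remark}
Two questions remain. Hereditary algebras have representation dimension at most three \cite{Au}, and by Theorem~\ref{thm:gldim} there is no bound in global dimension three. We do not know whether there is one in global dimension two. We also do not know whether the representation dimension is bounded by some function of the Loewy length.
\end{remark}

\end{document}
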